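# Growth of general branching processes with immigration: an unconditional strong law and a sharp threshold for Seneta–Heyde norming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard proved almost sure convergence of the population size and of the family abundances for binary homogeneous Crump–Mode–Jagers (CMJ) processes with Poisson immigration. We prove the strong law for every non-lattice CMJ process with a Malthusian parameter and every independent immigration stream of finite discounted mass. This removes the extra hypothesis on reproduction in Nerman's strong law. We then obtain a non-degenerate limit, and convergence of abundances, under one condition that is weaker than both classical hypotheses (the $x\log x$ condition and an exponential age moment). The constant in this condition cannot be lowered.

## 1. Setting, earlier work and results

### The model

Individuals have i.i.d. lives. A life determines a point process $\xi=\sum_j\delta_{X_j}$ on $[0,\infty)$ of ages at childbearing. A *characteristic* is a nonnegative càdlàg random function $\phi$ on $\mathbb R$, determined by the life and vanishing on $(-\infty,0)$. For example, $\phi=1_{[0,\zeta)}$, with $\zeta$ the lifespan, counts living individuals.

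Our only standing assumption is:

**(M)** The measure $\mu=E\xi$ is not concentrated on any $d\mathbb Z$, and $\int e^{-\alpha x}\mu(dx)=1$ for some $\alpha>0$.

Put
$$F(dx)=e^{-\alpha x}\mu(dx),\qquad \beta=\int x\,F(dx)\in(0,\infty],$$
$$Y=\int e^{-\alpha x}\xi(dx),\qquad \bar Y(t)=1_{\{t\ge0\}}\int_{(t,\infty)}e^{-\alpha x}\xi(dx).$$
For a characteristic $\phi$, put $\phi_\alpha(t)=e^{-\alpha t}\phi(t)$ and
$$\|\phi\|=\sum_{n\ge0}E\sup_{n\le t<n+1}\phi(t),\qquad m_\phi=\frac1\beta\int_0^\infty E\phi_\alpha(t)\,dt ,$$
with $1/\infty=0$.

Immigrants arrive, at age zero, at times $0\le T_1\le T_2\le\cdots$. This is any finite or infinite, locally finite sequence independent of the lives. Let $S(u)$ be the birth time of individual $u$. Let $Z_i(t)$ be the sum of $\phi_u(t-S(u))$ over the family of immigrant $i$, and let $I(t)=\sum_iZ_i(t)$. Let $N(t)$ be the number of individuals born by time $t$, immigrants included. A family *survives* if it is infinite. We write $W^{(i)}$ for the limit of Nerman's martingale of family $i$, recalled in Section 2.

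### Earlier results

Richard [13] treats individuals that give birth singly, at constant rate $b$, while alive. For Poisson immigration of rate $\theta$ he proves that $e^{-\alpha t}I(t)$ converges a.s. He also proves that the abundances of the surviving families, ordered by age, converge to a GEM$(\theta/b)$ vector, extending Tavaré [15]. His Model III requires immigration rates with finite mean.

Jagers [9] treats general CMJ processes with immigration under a variance assumption, and Olofsson [12] treats multi-type processes with Malthusian norming. For the classical Galton–Watson and Markov theory, see [14, 2].

Even for a single family, the best almost sure results for general reproduction that I know are the following.

* **Strong law** (Nerman [11, Theorem 5.4]). We have $e^{-\alpha t}Z(t)\to m_\phi W$ a.s. if $\beta<\infty$ and, for some bounded, integrable, nonincreasing $h>0$,
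$$E\sup_{t\ge0}\frac{\bar Y(t)}{h(t)}<\infty,\qquad E\sup_{t\ge0}\frac{\phi_\alpha(t)}{h(t)}<\infty. \tag{N}$$
Here $W$ is non-degenerate exactly when

  **(a)** $\beta<\infty$ and $E[Y\log^+Y]<\infty$.

* **Without $x\log x$.** Almost sure convergence of ratios [11, Theorem 6.3] and a non-degenerate Seneta–Heyde norming (Cohn [4] for finite mean offspring number, Biggins and Kyprianou [3]) are known under

  **(b)** $\int e^{\delta x}F(dx)<\infty$ for some $\delta>0$.

Later work keeps these restrictions. Iksanov and Meiners [8] assume a strengthening of (N) for the strong law, and (b) for ratios. Alsmeyer, Biggins and Meiners [1] assume "(a) or (b)" in their study of the associated fixed-point equation.

### New results

**Theorem 1.** Assume only (M) and $\|\phi_\alpha\|<\infty$. Let $A=\sum_ie^{-\alpha T_i}$. Almost surely on $\{A<\infty\}$,
$$e^{-\alpha t}\big(Z_i(t)\big)_{i}\longrightarrow m_\phi\big(e^{-\alpha T_i}W^{(i)}\big)_{i}\quad\text{in }\ell^1 .$$
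In particular, $e^{-\alpha t}I(t)\to m_\phi\sum_ie^{-\alpha T_i}W^{(i)}<\infty$. Moreover, with $C$ depending only on the law of $\xi$,
$$P\Big(\sup_te^{-\alpha t}N(t)>x\;\Big|\;(T_i)\Big)\le \frac{CA}{x},\qquad x>0 .$$

Thus $\beta<\infty$ and the first half of (N) are removed, and the second half of (N) is weakened. The maximal inequality replaces the $\log^2$-moment bound of [13, Proposition 2.1(ii)].

The first half of (N) is a real restriction, even for bounded $Y$. Take $\alpha=1$. With probability $r_k=c(k\log k)^{-2}$, $k\ge2$, let an individual bear $\lceil e^k\rceil$ children at age $k$. Otherwise give her a bounded number of children at bounded ages, chosen so that (M) holds. Then (a) holds. But (N) would give $\sum r_k/h(k-1)<\infty$, and hence $\sum\sqrt{r_k}<\infty$ by Cauchy–Schwarz, which is false.

To find the exact growth rate, suppose $\beta<\infty$ and define
$$D(t)=\frac1\beta\int_0^tE[Y;\,Y>e^{\alpha s}]\,ds .$$
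For $\kappa>0$ consider the condition
$$\beta<\infty\quad\text{and}\quad\int x\,e^{\kappa D(x)}F(dx)<\infty. \tag{H$_\kappa$}$$
Under (a), $D$ is bounded, and in all cases $D(t)=o(t)$. So each of (a) and (b) implies (H$_\kappa$) for all $\kappa$.

The condition also holds in cases covered by neither. If $E[Y;Y>y]\sim c/\log y$, then a polynomial moment of $F$ of any order above $1+c/(\alpha\beta)$ gives (H$_\kappa$) for some $\kappa>1$.

**Theorem 2.** Assume (M) and (H$_\kappa$) for some $\kappa>1$. There are

* a deterministic nondecreasing function $L>0$ with $L(t+s)/L(t)\to1$ for every $s$, and
* i.i.d. finite variables $V_i\ge0$, determined by the lives in family $i$ and a.s. positive exactly when that family survives,

with the following property. For every immigration sequence and every $\phi$ with $\|e^{\kappa D}\phi_\alpha\|<\infty$ and $m_\phi>0$, almost surely
$$L(t)e^{-\alpha t}I(t)\longrightarrow m_\phi\,\sigma,\qquad \sigma:=\sum_ie^{-\alpha T_i}V_i\in[0,\infty].$$
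Almost surely, $\sigma<\infty$ if and only if $\sum_ie^{-\alpha T_i}L(T_i)<\infty$. On $\{0<\sigma<\infty\}$,
$$\sum_i\Big|\frac{Z_i(t)}{I(t)}-\frac{e^{-\alpha T_i}V_i}{\sigma}\Big|\longrightarrow0\quad\text{a.s.}$$
Under (a) one may take $L\equiv1$ and $V_i=W^{(i)}$.

The norm condition holds for every bounded $\phi$. With a single immigrant, Theorem 2 gives the Seneta–Heyde theorem and the ratio theorem under (H$_\kappa$). The threshold $\kappa=1$ is optimal:

**Theorem 3.** For every $\kappa\in(0,1)$ there is a reproduction law satisfying (M) and (H$_\kappa$) such that, with Poisson immigration and $\phi=1_{[0,\infty)}$, almost surely $Z_1(t)/I(t)$ does not converge and $\limsup_tI(t+1)/I(t)=\infty$.

For Richard's models we obtain two necessary and sufficient conditions.

**Corollary 4.** Assume the hypotheses of Theorem 2, and let $p_*$ be the survival probability.

1. For Poisson immigration of rate $\theta$, the abundances converge a.s. in $\ell^1$. The limiting abundances of the surviving families, ordered by age, have a GEM law if and only if $V_1$ given $V_1>0$ is exponential. The parameter is then $\theta p_*/\alpha$.
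2. (Model III.) Let sources open at the times of a homogeneous Poisson process, each then sending immigrants at its own Poisson rate. Let the rates be i.i.d. copies of $\Delta\in(0,\infty)$. If $E\log^+\Delta<\infty$, then $L(t)e^{-\alpha t}I(t)$ has a finite positive limit and the abundances of the sources converge in $\ell^1$, a.s. Otherwise $L(t)e^{-\alpha t}I(t)\to\infty$ a.s.

Richard's processes satisfy (a), since $Y$ is dominated by the integral of $e^{-\alpha x}$ against a rate-$b$ Poisson process. So part 2 replaces his assumption $\int x^2f(x)\,dx<\infty$ by the necessary and sufficient condition $\int x\log^+x\,f(x)\,dx<\infty$.

I do not treat $\kappa=1$, lattice or multi-type processes, or characteristics that depend on descendants.

### Method and credit

The enumeration of individuals in order of birth, and its martingale, are Nerman's [11]. The use of limit points and the Choquet–Deny lemma follows Feller's proof of the renewal theorem [6]. Multiplicative martingales come from [7, 3], and the construction of fixed points by approximation from [5, 10].

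The new step is to normalise each individual by the *current value* of Nerman's martingale. The $k$-th individual then always has weight $O(1/k)$, so Kolmogorov's truncation at level $k$ needs only first moments.

## 2. Exploring the population in order of birth

Rescale time so that $\alpha=1$; this preserves (H$_\kappa$). By conditioning, take $(T_i)$ deterministic and nonempty. In Sections 2–4 we assume $A<\infty$. Write
$$\varepsilon(s)=E[Y;\,Y>e^s],$$
which is at most $1$ and decreases to $0$.

For one ancestor born at time $0$, summing over generations gives
$$EN(t)\le \frac{e^{ut}}{1-\hat\mu(u)}\qquad\text{whenever }u>0\text{ and }\hat\mu(u):=\int e^{-ux}\mu(dx)<1. \tag{1}$$
This applies to every $u>1$, so $N(t)$ is a.s. finite, with or without immigration.

Let $\mathcal C_0$ be the set of all immigrants. At step $k$, remove from $\mathcal C_{k-1}$ the individual with the earliest birth time $S_k$, breaking ties by a fixed rule. Reveal her life and add her children, which gives $\mathcal C_k$. Functions of this life carry the index $k$. If $\mathcal C_{k-1}$ is empty, put $S_k=\infty$ and reveal an independent dummy life.

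The revealed lives are i.i.d., and $S_k$ is determined by the first $k-1$ of them. Let $\mathcal S=\{S_k<\infty\text{ for all }k\}$. The sequence
$$W_k=\sum_{u\in\mathcal C_k}e^{-S(u)}=A+\sum_{j\le k}e^{-S_j}(Y_j-1)$$
is a nonnegative martingale, with limit $W_\infty$. With $A(t)=\sum_{T_i>t}e^{-T_i}$, we have
$$W(t):=W_{N(t)}=A(t)+\sum_ke^{-S_k}\bar Y_k(t-S_k). \tag{2}$$

The variable $W^{(i)}$ is the limit $W_\infty$ for family $i$ alone, shifted to start at time $0$. The process $W(t)$ is additive over families, and the limiting contribution of the families $i>n$ has mean at most $\sum_{i>n}e^{-T_i}$. Hence
$$W_\infty=\sum_ie^{-T_i}W^{(i)}\quad\text{a.s.} \tag{3}$$

Define the predictable weights $p_k=e^{-S_k}/W_{k-1}\le1$, with $p_k=0$ if $S_k=\infty$, and the measure
$$\pi=\sum_kp_k\delta_{S_k}.$$

We use the standard facts that, for integrable $B\ge0$,
$$\sum_kP(B>k)<\infty,\qquad\sum_kk^{-2}E[B^2;\,B\le k]<\infty. \tag{4}$$

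**Lemma 5.** Almost surely:

1. $G:=\sup_kkp_k<\infty$.
2. On $\mathcal S$, $\log W_n+\sum_{k\le n}p_k\,\varepsilon(\log k)$ has a finite limit.
3. $\Gamma:=\sup_t\pi[t,t+1]<\infty$. On $\mathcal S$, for each $a>0$, $W_{k-1}/W(t)\to1$ as $t\to\infty$, uniformly over $k$ with $t-a\le S_k\le t$. In particular, $W(t-a)/W(t)\to1$.
4. On $\mathcal S$, $\liminf_k(\log k)/S_k\ge1$.

*Proof.* Off $\mathcal S$ the claims are trivial, so we work on $\mathcal S$.

*Part 1.* Choose $a$ with $\mu[0,a]>1$. Consider the children of the first $k-1$ individuals born at maternal age at most $a$. They are all born by time $S_k+a$, and at most $k-1$ of them have been removed. Therefore
$$W_{k-1}\ge e^{-S_k-a}\sum_{j<k}\big(\xi_j[0,a]-1\big). \tag{5}$$
The strong law of large numbers gives the claim.

*Part 2.* We have $W_k=W_{k-1}(1+p_k(Y_k-1))$. By (4) and part 1, $Y_k\le k$ eventually and $\sum p_k^2(Y_k-1)^2<\infty$. The martingale
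$$\sum_{k\le n}p_k\big(Y_k1_{\{Y_k\le k\}}-1+\varepsilon(\log k)\big)$$
has finite total predictable variation, so it converges. Now use $\log(1+x)=x+O(x^2)$.

*Part 3.* Suppose $\pi(t,t+1]>3G$ for arbitrarily large $t$. For such $t$, let $n$ be the first index with $\sum_{N(t)<k\le n}p_k>3G$. This sum is at most $3G+1$, and $S_n\le t+1$.

By part 2, $W_{k-1}/W_{n-1}=1+o(1)$ uniformly for $N(t)<k\le n$. Thus $p_k\le(e+o(1))p_n$ for these $k$, and
$$3G<(e+o(1))\,np_n\le(e+o(1))\,G,$$
a contradiction. So $\Gamma<\infty$. The other statements follow from part 2 and $\varepsilon(\log k)\to0$.

*Part 4.* Fix $\gamma\in(0,1)$, so that $\hat\mu(\gamma)>1$. Choose $\delta>0$ and $m$ such that $\mu_l=\mu[(l-1)\delta,l\delta)$ satisfies $\sum_{l=1}^m\mu_le^{-\gamma l\delta}>1$. By the strong law,
$$N(t)\ge\sum_{l=1}^m\ \sum_{k\le N(t-l\delta)}\xi_k[(l-1)\delta,l\delta)=(1+o(1))\sum_{l=1}^m\mu_lN(t-l\delta).$$
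So $y(t)=e^{-\gamma t}N(t)$ satisfies $y(t)\ge\min_{1\le l\le m}y(t-l\delta)$ for large $t$. Hence $\liminf y>0$. Since $k>N(S_k-1)$ and $\gamma$ is arbitrary, the claim follows. ∎

## 3. A strong law with self-normalised weights

For a characteristic $\psi$, let
$$\Pi^\psi(t)=\sum_kp_k\psi_k(t-S_k).$$
Let $\pi_t=\pi(t+\cdot)$. Since $\Gamma<\infty$, the family $(\pi_t)$ is vaguely relatively compact.

**Lemma 6.** Let $\|\psi\|<\infty$. Almost surely:

1. $\limsup_t\Pi^\psi(t)\le3\Gamma\|\psi\|$.
2. Whenever $t_n\to\infty$ and $\pi_{t_n}\to\nu$ vaguely, we have $\Pi^\psi(t_n)\to\int E\psi(-s)\,\nu(ds)$, provided that $\psi$ has continuous paths on $\mathbb R$ or that $\nu$ is a multiple of Lebesgue measure.

*Proof.* Fix a rational $\delta\in(0,1)$ and put $s_k=\lfloor S_k/\delta\rfloor$. For $j\in\mathbb Z$, let $b(j)$ be the supremum of $\psi$ on $((j-1)\delta,(j+1)\delta)$. Then $B=\sum_jb(j)$ is integrable. Write
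$$\bar b(j)=Eb(j),\qquad\bar b^{(k)}(j)=E[b(j);\,B\le k].$$
We claim that
$$\sum_kp_k\big(b_k(n-s_k)-\bar b(n-s_k)\big)\longrightarrow0\quad\text{a.s. as }n\to\infty. \tag{6}$$

For an integer $m$, put
$$Q_n=\sum_kp_k1_{\{kp_k\le m\}}\Big(b_k(n-s_k)1_{\{B_k\le k\}}-\bar b^{(k)}(n-s_k)\Big).$$
For each $n$ the summands are martingale differences in $k$. Since $\sum_jb(j)^2\le B^2$,
$$\sum_nEQ_n^2\le m^2\sum_kk^{-2}E[B^2;\,B\le k]<\infty .$$
So $Q_n\to0$ a.s. for every $m$. Taking $m\ge G$ removes the first indicator.

Only finitely many $k$ have $B_k>k$, and each of them contributes $o(1)$. Finally, for every $l$,
$$0\le\sum_kp_k(\bar b-\bar b^{(k)})(n-s_k)\le\sum_{k\le l}p_k\bar b(n-s_k)+\Gamma\,E[B;\,B>l].$$
Letting $n\to\infty$ and then $l\to\infty$ proves (6). The same proof works with infima in place of suprema.

Put
$$h_r^+(s)=E\sup_{|v-s|<r}\psi(v),\qquad h_r^-(s)=E\inf_{|v-s|<r}\psi(v).$$
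If $n=\lfloor t/\delta\rfloor$, then $t-S_k$ lies in the interval that defines $b(n-s_k)$. Hence (6) gives
$$\pi*h^-_{2\delta}(t)-o(1)\le\Pi^\psi(t)\le\pi*h^+_{2\delta}(t)+o(1). \tag{7}$$
We have $\sum_{n\in\mathbb Z}\sup_{[n,n+1)}h_1^+\le3\|\psi\|$. So the choice $\delta=1/2$ proves part 1.

The same summability shows that $\pi*h(t_n)\to\int h(-s)\,\nu(ds)$ for every continuous $h$ with $0\le h\le h_1^+$. Let $\delta\le1/4$. The average of $h^\pm_{3\delta}$ over $(s-\delta,s+\delta)$ is continuous in $s$ and lies between $h^\pm_{2\delta}$ and $h^\pm_{4\delta}$. By (7), every limit point of $\Pi^\psi(t_n)$ therefore lies between
$$\int h^-_{4\delta}(-s)\,\nu(ds)\quad\text{and}\quad\int h^+_{4\delta}(-s)\,\nu(ds).$$

As $\delta\to0$, we have $h^\pm_{4\delta}(s)\to E\psi(s)$ at every $s$ where $\psi$ is a.s. continuous. For continuous $\psi$ this is every $s$. For càdlàg $\psi$ it is all but countably many $s$. Dominated convergence proves part 2. ∎

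## 4. The ratio theorem and the proof of Theorem 1

Let $g\ge1$ be a continuous, nondecreasing function on $[0,\infty)$ with $g(s+t)\le g(s)g(t)$. Let $\mathcal E_g$ be the event that $\mathcal S$ occurs, that $A(t)/W(t)\to0$, and that for some finite random $K$,
$$W_{k-1}\le K\,g(t-S_k)\,W(t)\qquad\text{whenever }S_k\le t. \tag{8}$$

**Proposition 7.** Suppose that $g\equiv1$ or $\int xg(x)F(dx)<\infty$. If $\|g\psi\|<\infty$, then a.s. on $\mathcal E_g$,
$$R^\psi(t):=\frac1{W(t)}\sum_ke^{-S_k}\psi_k(t-S_k)\longrightarrow\frac1\beta\int_0^\infty E\psi(s)\,ds .$$

*Proof.* **Step 1: comparison with $\Pi^\psi$.** Write $e^{-S_k}=p_kW_{k-1}$ and split the sum at age $a$. Lemma 5(3) and (8) give
$$|R^\psi(t)-\Pi^\psi(t)|\le o(1)\,\Pi^\psi(t)+(K+1)\,\Pi^{g\psi1_{[a,\infty)}}(t).$$
Apply Lemma 6(1) and let $a\to\infty$. This shows that $R^\psi-\Pi^\psi\to0$ whenever $\|g\psi\|<\infty$.

**Step 2: the limit points of $\pi_t$.** Let $f\ge0$ be deterministic and continuous, with compact support in $(0,a)$. Put
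$$\tilde f(s)=\int f(s-x)e^{-x}\xi(dx).$$
This characteristic has continuous paths and mean $f*F$. It satisfies $\|g\tilde f\|\le(a+2)g(a)(\max f)\int g\,dF<\infty$.

Counting each non-immigrant through her mother gives
$$0\le R^f(t)-R^{\tilde f}(t)=\frac1{W(t)}\sum_ie^{-T_i}f(t-T_i)\le(\max f)\frac{A(t-a)}{W(t)}\longrightarrow0 .$$

Apply Step 1 and Lemma 6(2) to a countable measure-determining family of such $f$. It follows that every vague limit point $\nu$ of $\pi_t$, as $t\to\infty$, satisfies $\nu=\nu*F$ on $(-\infty,0)$. The set of limit points is invariant under shifts, so this identity holds on $\mathbb R$.

For $f\in C_c(\mathbb R)$, the function $u=\nu*f$ is thus bounded and uniformly continuous, and satisfies $u=u*F$. The Choquet–Deny lemma [6, Chapter XI] says that such a function is constant when $F$ is non-lattice. Hence $\nu$ is $c$ times Lebesgue measure for some $c\ge0$.

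**Step 3: the constant.** By (2), $R^{\bar Y}(t)\to1$. Also $\int E\bar Y(s)\,ds=\beta$.

If $\beta<\infty$, then $\|g\bar Y\|\le g(1)\int(1+x)g(x)F(dx)<\infty$. Step 1 and Lemma 6(2) then give $c\beta=1$.

If $\beta=\infty$, apply them to $\bar Y1_{[0,a)}$. This gives $c\int_0^aE\bar Y(s)\,ds\le1$ for every integer $a$, so $c=0$.

In both cases $\pi_t$ converges to $\beta^{-1}$ times Lebesgue measure. Step 1 and Lemma 6(2) finish the proof. ∎

**Proof of Theorem 1.** Let $\psi=\phi_\alpha$. Then
$$e^{-t}I(t)=\sum_kp_kW_{k-1}\psi_k(t-S_k).$$
Each term tends to $0$, because $\|\psi\|<\infty$. By Lemma 6(1), for every $m$,
$$\limsup_te^{-t}I(t)\le3\Gamma\|\psi\|\sup_{k\ge m}W_k.$$
So $e^{-t}I(t)\to0$ on $\{W_\infty=0\}$.

On $\{W_\infty>0\}$, the event $\mathcal E_g$ holds with $g\equiv1$. Proposition 7 gives $e^{-t}I(t)=W(t)R^\psi(t)\to m_\phi W_\infty$.

Applied to a single family, this gives $e^{-t}Z_i(t)\to m_\phi e^{-T_i}W^{(i)}$. By (3), the limit of the sum equals the sum of the limits. Scheffé's lemma then gives convergence in $\ell^1$.

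For the maximal inequality, take $a$ as in (5) and put $c=(\mu[0,a]-1)/2$. Consider the event that the sum in (5) is below $ck$ for some $k>x/A$. By Chernoff's bound for lower tails of sums of nonnegative variables, its probability is at most $C_1e^{-c_1x/A}\le C_2A/x$.

If $e^{-t}N(t)>x$, then $k=N(t)$ satisfies $ke^{-S_k}>x$. Since $e^{-S_k}\le A$, this forces $k>x/A$. Outside the event above, (5) then gives $W_{k-1}\ge ce^{-a}x$. By Doob's inequality, the probability that this happens for some $k$ is at most $e^aA/(cx)$. ∎

## 5. Proof of Theorem 2

Fix $\gamma\in(1/\kappa,1)$ and put $\rho=\kappa\gamma/\beta$, so that $\rho>1/\beta$. From now on,
$$g(t)=\exp\Big(\rho\int_0^t\varepsilon(\gamma s)\,ds\Big)=e^{\kappa D(\gamma t)}\le e^{\kappa D(t)}.$$
The function $\log g$ is concave and vanishes at $0$, so $g$ is submultiplicative. By (H$_\kappa$), $\int xg(x)F(dx)<\infty$.

### How fast Nerman's martingale can decrease

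**Lemma 8.** If $A<\infty$, then (8) holds a.s. on $\mathcal S$.

*Proof.* Choose a characteristic $\psi\le\bar Y$ with continuous paths, supported in some $[0,a]$, such that $b:=\int E\psi>1/\rho$. For instance, multiply $\delta^{-1}\int_0^\delta\bar Y(s+v)\,dv$ by a continuous cutoff supported in $[0,a]$.

By (2) and Lemma 5(3), $\limsup\Pi^\psi\le1$. By Lemma 6(2) and compactness, $\Pi^\psi-\pi*E\psi\to0$. Integrating $\pi*E\psi$ over $[t,t+x+a]$ therefore gives
$$\limsup_t\pi[t,t+x]\le\frac{x+a}{b}.$$
Fix $x$ so large that the right side is less than $\rho x$.

By Lemma 5(4), there is a random $k_0$ such that $\log j\ge\gamma S_j$ for $j\ge k_0$, and $\pi[s,s+x]\le\rho x$ for $s\ge S_{k_0}$. For $k_0\le k\le N(t)$,
$$\begin{aligned}\sum_{j=k}^{N(t)}p_j\,\varepsilon(\log j)&\le\int_{[S_k,t]}\varepsilon\big(\gamma(s-S_k)\big)\,\pi(ds)\\&\le\rho x\sum_{0\le l\le(t-S_k)/x}\varepsilon(\gamma lx)\le\rho x+\log g(t-S_k).\end{aligned}$$
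For $k<k_0$ the same bound holds after adding $k_0$. Lemma 5(2) now gives (8). ∎

### The norming function

**Lemma 9.** There is a nonincreasing function $w:[0,\infty)\to(0,\infty)$, tending to $0$, such that $L(t)=e^tw(t)$ is nondecreasing, $L(t+s)/L(t)\to1$ for every $s$, and
$$e^{-w(t)}=E\exp\Big(-\sum_jw(t+X_j)\Big),\qquad t\ge0, \tag{9}$$
$$\frac{L(t)}{L(s)}\le C\,\frac{g(t)}{g(s)},\qquad0\le s\le t. \tag{10}$$

*Proof.* Put
$$\Theta(v)=E[Y\min(1,vY)],\qquad F_a(dx)=1_{\{x\le a\}}e^{-x}E[\xi(dx);\,Y\le a],$$
and $\beta_a=\int xF_a(dx)$. Choose $a$ with $\rho\beta_a>1$. Then choose $\eta\in(0,1)$ and $w_0>0$ so small that
$$\frac{1+\eta}{1-\eta}\,e^{w_0(a+a^2)}\le\rho\beta_a,\qquad\rho\,\Theta(w_0)\le1-\gamma,\qquad w_0e^a\le1,$$
and $Ee^{-w_0\xi[0,\infty)}<e^{-w_0}$. The last requirement can be met because $\mu[0,\infty)>1$.

**Step 1: approximating laws.** If $Y$ is bounded, put $z_n=1$. Otherwise put
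$$z_n=c_n1_{\{Y\le1\}}+d_n1_{\{1<Y\le n\}},$$
where $c_n,d_n$ solve $Ez_n=E[z_nY]=1$. As $n\to\infty$, this linear system tends to a nonsingular one with solution $(1,1)$. So $c_n,d_n\to1$. For large $n$, let $P_n$ be the law of a life with density $z_n$.

Under $P_n$, the variable $Y$ is bounded with mean $1$. For one ancestor, $\sum_kE_ne^{-2S_k}=\sum_m\hat\mu_n(2)^m<\infty$. So Nerman's martingale is bounded in $L^2$, and its limit $W$ has mean $1$. Identity (3), whose proof does not use the non-lattice assumption, applies to the ancestor's children. It gives $W=\sum_je^{-X_j}W^{(j)}$.

Hence $q_n=P_n(W=0)<1$ is a fixed point of the offspring generating function $\Phi_n$. For large $n$ we have $\Phi_n(e^{-w_0})<e^{-w_0}$, and convexity gives $q_n<e^{-w_0}$. We can therefore choose $\lambda_n>0$ such that
$$w_n(t)=-\log E_n\exp(-\lambda_ne^{-t}W)$$
satisfies $w_n(0)=w_0$. This function solves (9) under $P_n$ and is nonincreasing. Also $e^tw_n(t)$ is nondecreasing, because Laplace transforms are log-convex.

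**Step 2: a uniform estimate.** Take $n$ so large that $z_n\le1+\eta$ everywhere and $z_n\ge1-\eta$ on $\{Y\le a\}$. The function $\ell(t)=\log(e^tw_n(t))$ is nondecreasing and $1$-Lipschitz.

Fix $t$ and write $v=w_n(t)\le w_0$. Then $\sum_jw_n(t+X_j)=v(Y+U)$, where
$$U=\sum_je^{-X_j}\big(e^{\ell(t+X_j)-\ell(t)}-1\big).$$
Put
$$U'=1_{\{Y\le a\}}\sum_{X_j\le a}e^{-X_j}\big(\ell(t+X_j)-\ell(t)\big),$$
so that $0\le U'\le\min(U,a^2)$. By (9) under $P_n$,
$$E_n\big[e^{-vY}(1-e^{-vU})\big]=E_ne^{-vY}-e^{-v}\le E_n\big[e^{-vY}-1+vY\big]\le(1+\eta)\,v\,\Theta(v).$$
Since $1-e^{-y}\ge ye^{-y}$, the left side is at least $(1-\eta)\,v\,e^{-w_0(a+a^2)}EU'$. Therefore
$$\int\big(\ell(t+x)-\ell(t)\big)F_a(dx)\le\rho\beta_a\,\Theta(w_n(t)). \tag{11}$$

For $x\le a$ and $s\le t$,
$$\int_s^t\big(\ell(u+x)-\ell(u)\big)du=\int_0^x\big(\ell(t+y)-\ell(s+y)\big)dy\ge x\big(\ell(t)-\ell(s)-a\big).$$
So integrating (11) gives
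$$\ell(t)-\ell(s)\le a+\rho\int_s^t\Theta(w_n(u))\,du. \tag{12}$$

Take $s=0$ and use $\rho\Theta(w_0)\le1-\gamma$ and $w_0e^a\le1$. This gives $w_n(t)\le e^{-\gamma t}$. Next,
$$\Theta(e^{-\gamma u})=\varepsilon(\gamma u)+e^{-\gamma u}E[Y^2;\,Y\le e^{\gamma u}],$$
and the last term has integral at most $1/\gamma$ over $u\ge0$. Inserting these bounds in (12) proves (10) for $w_n$, with $C=e^{a+\rho/\gamma}$.

**Step 3: the limit.** By Arzelà–Ascoli, a subsequence of $(w_n)$ converges locally uniformly to some $w>0$. The limit inherits both monotonicity properties, (10), and the bound $w(t)\le e^{-\gamma t}$.

We have $w_n(t+x)\le Cw_0e^{-x}g(x)$, and $\sum_je^{-X_j}g(X_j)<\infty$ a.s. Also $z_n\to1$ boundedly. Dominated convergence gives (9).

Inequality (11) passes to the limit as well, and its right side tends to $0$ as $t\to\infty$. The measure $F_a$ charges $[x_0,a]$ for some $x_0>0$. Hence $L(t+x_0)/L(t)\to1$, and by monotonicity $L(t+s)/L(t)\to1$ for every $s$. ∎

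### Completion of the proof

Assume first that $\sum_iw(T_i)<\infty$. This implies $A<\infty$. Put
$$M_k=\sum_{u\in\mathcal C_k}w(S(u)),\qquad M(t)=M_{N(t)},\qquad A_w(t)=\sum_{T_i>t}w(T_i).$$
By (9), $e^{-M_k}$ is a bounded martingale. So $M(t)\to M_\infty\in[0,\infty]$ a.s., and
$$Ee^{-M_\infty}=\exp\Big(-\sum_iw(T_i)\Big). \tag{13}$$

**Comparison of the two martingales.** Let
$$\mathcal E=\mathcal S\cap\{A_w(t)=o(L(t)W(t))\}.$$
Since $A_w(t)\ge L(t)A(t)$, Lemma 8 shows that $\mathcal E\subset\mathcal E_g$ a.s. We claim that
$$M(t)\sim L(t)W(t)\quad\text{a.s. on }\mathcal E. \tag{14}$$

Monotonicity of $L$ gives $M(t)\ge L(t)W(t)$. For the upper bound, fix $r>0$. The members of $\mathcal C_{N(t)}$ born by time $t+r$ contribute at most $L(t+r)W(t)$ to $M(t)$. The immigrants in $\mathcal C_{N(t)}$ contribute $A_w(t)$.

Any other member has a mother whose age at time $t$ is some $s\in[0,t]$, and is born at a maternal age $x>s+r$. By (10) and the concavity of $\log g$,
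$$\frac{L(t+x-s)}{L(t)}\le C\,\frac{g(t+x-s)}{g(t)}\le C\,\frac{g(x)}{g(s)}.$$
These members therefore contribute at most $CL(t)W(t)R^{\chi_r}(t)$, where
$$\chi_r(s)=\frac{1}{g(s)}\int_{(s+r,\infty)}g(x)e^{-x}\xi(dx),\qquad s\ge0.$$
We have $\|g\chi_r\|\le\int_{(r,\infty)}(1+x)g(x)F(dx)$, which tends to $0$ as $r\to\infty$. Proposition 7 now proves (14).

**One family.** For a single ancestor, $A_w(t)=0$ eventually, so $\mathcal E=\mathcal S$. Off $\mathcal S$, both $M(t)$ and $W(t)$ eventually vanish. So $L(t)W(t)\to M_\infty$ a.s. Call this limit $V$ when the ancestor is born at time $0$, and let $V_i$ be its copy for family $i$.

Moving the ancestor's birth to time $s$ replaces $W(t)$ by $e^{-s}W(t-s)$, and hence replaces $V$ by $e^{-s}V$. By (13),
$$E\exp(-e^{-s}V)=e^{-w(s)},\qquad s\ge0.$$
Since $w(s)\to0$, $V$ is finite a.s. Since $w(0)>0$, $P(V>0)>0$.

**The sum over families.** For any immigration sequence, independence gives $Ee^{-\sigma}=\exp(-\sum_iw(T_i))$. By Kolmogorov's zero–one law, $\sigma<\infty$ a.s. if $\sum w(T_i)<\infty$, and $\sigma=\infty$ a.s. otherwise.

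In the first case, Fatou's lemma applied to the sum over families gives $M_\infty\ge\sigma$. By (13), $Ee^{-M_\infty}=Ee^{-\sigma}$. Hence $M_\infty=\sigma$ a.s.

Applied to the children of one ancestor, this identity gives $V=\sum_je^{-X_j}V^{(j)}$, with independent copies $V^{(j)}$ of $V$. So $P(V=0)$ is the unique fixed point in $[0,1)$ of the offspring generating function, which is the extinction probability. Since $V=0$ on extinction, $\{V>0\}$ is a.s. the survival event.

**Conclusion.** Let $\sum w(T_i)<\infty$. If there are finitely many immigrants, then $\mathcal E=\mathcal S$. If there are infinitely many, then a.s. some $V_i>0$, so $\liminf L(t)W(t)>0$, while $A_w(t)\to0$. Again $\mathcal E=\mathcal S$ a.s.

Let $\psi=\phi_\alpha$. On $\mathcal S$, (14) and Proposition 7 give
$$L(t)e^{-t}I(t)=L(t)W(t)\,R^\psi(t)\longrightarrow m_\phi\,\sigma .$$
Off $\mathcal S$, we have $\sigma=0$ and there are finitely many individuals. Each contributes
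$$L(t)e^{-S_k}\psi_k(t-S_k)\le Cw_0\,g(S_k)\,g(t-S_k)\psi_k(t-S_k)\longrightarrow0 .$$

In particular, $L(t)e^{-t}Z_i(t)\to m_\phi e^{-T_i}V_i$ for each $i$. Fatou's lemma now settles the case $\sigma=\infty$, and Scheffé's lemma gives the $\ell^1$ convergence of the abundances.

Under (a), $g$ is bounded, so $L(\infty)<\infty$ by (10). Then $V_i=L(\infty)W^{(i)}$, and dividing by $L(\infty)$ gives the last assertion. ∎

## 6. Proof of Theorem 3

**The reproduction law.** Fix $\kappa<\lambda<\lambda'<1$. For a large irrational $t_1$, put
$$t_{k+1}=e^{t_k^2},\qquad n_k=\big\lceil\exp(t_k-\lambda t_k/\log t_k)\big\rceil,\qquad a_k=n_ke^{-t_k}.$$
Let
$$\xi=J\delta_1+\sum_{k\ge1}n_k\delta_{t_k},$$
where $J$ is integer-valued with
$$EJ=e\Big(1-\sum_ka_k\Big),\qquad E[J;\,J>y]\sim\frac{e}{\log\log y}.$$
Such a $J$ exists. Take $P(J=j)=e/(j^2\log j\,(\log\log j)^2)$ for $j\ge j_0$, with $j_0$ large, and divide the remaining mass between $2$ and $3$ to obtain the required mean.

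Then (M) holds with $\alpha=1$, and $\beta=1+\sum a_k(t_k-1)$. Take $t_1$ so large that $\lambda'\beta<1$. Since $Y=J/e+\sum a_k$, we have
$$\varepsilon(s)\sim\frac1{\log s},\qquad D(t)\sim\frac{t}{\beta\log t}.$$
As $\kappa/\beta<\lambda$, condition (H$_\kappa$) holds.

**One family.** Consider a family started at time $0$, and fix an integer $d\ge0$. Let $N_k'$ count the individuals born by time $t_k+d$ whose line of descent involves only maternal ages below $t_k$. We claim that
$$P\big(N_k'>n_kt_k^{-3}\big)=O(t_k^{-3}). \tag{15}$$

Delete all births at maternal ages $t_k,t_{k+1},\dots$. Also delete the age-$1$ children of each individual with $J>e^{3t_k}$. By (1) with $u=2$ and Markov's inequality, the second deletion changes $N_k'$ with probability $O(e^{-t_k})$.

The deletions lower the total mass of $F$ by at least $(1+o(1))/\log t_k$. The remaining maternal ages are at most $t_{k-1}=\sqrt{\log t_k}$. So at $u=1-\lambda'/\log t_k$, the Laplace transform of the reduced intensity is at most
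$$1-\frac{1-\lambda'\beta+o(1)}{\log t_k}.$$
By (1), the mean number of births by time $t_k+d$ in the reduced process is
$$O(\log t_k)\exp(t_k-\lambda't_k/\log t_k)=o(n_kt_k^{-6}).$$
This proves (15).

For large $k$, every other individual born by time $t_k+d$ belongs to the family of a child born at maternal age $t_k$ to a mother born by time $d$. Hence
$$E\big[N(t_k+d)-N_k'\big]\le n_k\,(EN(d))^2.$$
By Fatou's lemma, (15) and Borel–Cantelli,
$$\liminf_kN(t_k+d)/n_k<\infty\quad\text{a.s.} \tag{16}$$

**With immigration.** For large $k$, at most $t_k^2$ immigrants arrive by time $T_1+t_k$. By (15) with $d=0$ and Borel–Cantelli, for large $k$ each of the first $t_k^2$ families has at most $n_kt_k^{-3}$ members before it reaches age $t_k$. On the other hand, $Z_1(T_1+t_k)\ge n_k$. Therefore
$$\frac{Z_1(T_1+t_k)}{I(T_1+t_k)}\to1,\qquad\frac{I(T_1+t_k)}{I(T_1+t_k-1)}\to\infty .$$

Also $Z_2(T_2+t_k)\ge n_k$. Apply (16), which holds a.s. for all integers $d$, to family $1$ with $d\ge T_2-T_1$. It gives
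$$\liminf_k\frac{Z_1(T_2+t_k)}{I(T_2+t_k)}<1.$$
So $Z_1(t)/I(t)$ does not converge. ∎

## 7. Proof of Corollary 4

Return to general $\alpha$, and put $w(t)=e^{-\alpha t}L(t)$. Since $L(t+1)/L(t)\to1$, we have $w(t)=e^{-\alpha t+o(t)}$.

**Part 1.** For Poisson immigration, $\sum w(T_i)<\infty$ and infinitely many families survive. So $0<\sigma<\infty$ a.s., and Theorem 2 gives convergence in $\ell^1$.

By thinning, the limiting abundances $P_i$ of the surviving families are proportional to $e^{-\tau_i}\hat V_i$. Here $(\tau_i)$ is a Poisson process of rate $\vartheta=\theta p_*/\alpha$. The marks $\hat V_i$ are independent of it and i.i.d., with the law of $V$ given $V>0$. For exponential marks, this construction gives the GEM$(\vartheta)$ law, by [15] and [13, Section 5.1].

Conversely, suppose that $(P_i)$ is GEM$(\vartheta')$. For any law of positive marks, $-n^{-1}\log P_n\to1/\vartheta$ in probability. Comparing with the exponential construction of GEM$(\vartheta')$ gives $\vartheta'=\vartheta$. Now
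$$\log(P_i/P_1)=\log(\hat V_i/\hat V_1)-(\tau_i-\tau_1).$$
The vector $(\tau_i-\tau_1)_{2\le i\le n}$ is a linear image of independent exponential variables, so its characteristic function never vanishes. Dividing by it shows that $(\hat V_i/\hat V_1)_{i\ge2}$ has the same law as it has for exponential marks.

The empirical distribution of this sequence converges a.s. to the law of $\hat V/v$, evaluated at $v=\hat V_1$. That limit must therefore be a.s. an exponential law. Hence $\hat V$ is exponential.

**Part 2.** Let source $i$ open at time $\tau_i$ and have rate $\Delta_i$. Given the sources, the immigration times form a Poisson process. Since $w$ is bounded, the criterion of Theorem 2 holds if and only if
$$\sum_i\Delta_i\int_{\tau_i}^\infty w(t)\,dt<\infty .$$
The integral equals $e^{-(c+o(1))i}$ for some $c>0$. By Borel–Cantelli, $\limsup_ii^{-1}\log^+\Delta_i$ is $0$ if $E\log^+\Delta<\infty$, and is $\infty$ otherwise. So the series converges a.s. in the first case and diverges a.s. in the second. Grouping families by source preserves convergence in $\ell^1$. ∎
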